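\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\lact}{\triangleright}
\newcommand{\lid}{\mathcal{L}}
\newcommand{\ot}{\otimes}
\newcommand{\vep}{\varepsilon}
\newcommand{\podl}{\mathcal{O}_q(\mathbb{S}^2_c)}
\newcommand{\SLZ}{\mathcal{O}_q(\mathrm{SL}(2))}
\newcommand{\UslZ}{U_q(\mathfrak{sl}_2)}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Differential Calculus over Podle\'s' Quantum Sphere]
{Podle\'s' Quantum Sphere: A Short Proof of the Classification of
Covariant First Order Differential Calculus}
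\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{58B32, 17B37}
\keywords{Podle\'s' quantum sphere, crossed product, quantum tangent space,
differential calculus}

\begin{abstract}
A change of generators identifies the finite dimensional modules of the
crossed product of Podle\'s' quantum sphere and its stabilizer with those of
$\UslZ$. This gives a short proof of the Heckenberger--Kolb classification
of finite dimensional covariant first order differential calculi, in its
full range of parameters and without computing the dual coalgebra.
\end{abstract}

\maketitle

\section{Introduction}

The quantum spheres $\podl$ of Podle\'s \cite{Po87} form a family of
homogeneous spaces of the quantum group $\SLZ$. Their covariant first order
differential calculi (FODC), as defined by Woronowicz \cite{Wo89}, were
first classified under restrictions on size. Podle\'s \cite{Po92} and
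Hermisson \cite{He02} treated two-dimensional calculi, and Apel and
Schm\"udgen \cite{AS94} treated those which are free on the differentials of
the three generators. Heckenberger and Kolb \cite[Thm.~5.1]{HK} then found
all finite dimensional covariant FODC for $c$ outside an explicit countable
set. Each of them is a direct sum of distinct irreducible calculi taken from
an explicit list. For a recent construction of calculi from line bundles
see \cite{BO26}.

The proof in \cite{HK} starts by finding a basis of the whole dual coalgebra
$\podl^\circ$, using the dual Hopf algebra of a quantum Borel subalgebra. It
then determines on which functionals the twisted primitive element $X$
stabilizing the sphere acts locally finitely. This takes several steps,
among them an analysis of the leading terms of all powers of $X$. A
$\UslZ$-action is constructed on the remaining functionals, and the list of
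calculi is read off from eigenvalue formulas of M\"uller and Schneider
\cite{MS99}.

The present paper proves the same theorem directly. A calculus is determined
by a left ideal of $\B=\podl$ which is stable under $X$, so the quotient by
this ideal is a module over the crossed product $\D=\B\rtimes\C[X]$. The
main observation is that on any finite dimensional module the substitution
\eqref{subst} turns the relations of $\D$ into those of $\UslZ$. Complete
reducibility is thus available from the outset, and it remains to decide on
which simple modules $X$ has a kernel. These modules are spaces of
polynomials, and evaluation along a geometric progression makes $X$
triangular. No description of $\podl^\circ$, no local finiteness argument
and no quoted eigenvalue formula is needed.

Apart from the presentation of $\podl$, the proof rests on the finite
dimensional representation theory of $\UslZ$ and on the general theory of
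quantum homogeneous spaces stated in Section~\ref{calculus}. Both are also
taken as known in \cite{HK}. No result proved in \cite{HK} is used, but
several ideas come from there: inverting the generator $e_{-1}$, the argument
for Lemma~\ref{invertible}, and the presence of a second copy of $\UslZ$.
For real parameters the algebra $\D$ underlies the quantum
$\mathrm{SL}(2,\mathbb{R})$ of De Commer and Dzokou Talla \cite{DD21}, who
classify its irreducible $*$-representations. The spectrum of twisted
primitive elements is due to Koornwinder \cite{Ko93}, and their realization
by $q$-difference operators is familiar from the theory of special
functions, see \cite{Ro00}.

Section~\ref{sphere} fixes a presentation of the sphere. The finite
dimensional $\D$-modules are determined in Section~\ref{crossed}, and those
which are quotients of $\B$ in Section~\ref{ideals}. The classification is
Theorem~\ref{main} in the last section.

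Throughout, $q$ is a nonzero complex number and not a root of unity, and
$\hat q=q-q^{-1}$. Further $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. For
$r\in\N_0/2$ the expression $(q^r\pm q^{-r})^2$ means $q^{2r}\pm2+q^{-2r}$.

\section{Podle\'s' Quantum Sphere}\label{sphere}

The Hopf algebra $\UslZ$ has generators $E,F,K^{\pm1}$ with
\begin{gather*}
 KE=q^2EK,\qquad KF=q^{-2}FK,\qquad EF-FE=\hat q^{-1}(K-K^{-1}),\\
 \Delta K=K\ot K,\quad \Delta E=E\ot K+1\ot E,\quad
 \Delta F=F\ot1+K^{-1}\ot F.
\end{gather*}
It acts on $\cA=\SLZ$ by $u\lact a=a_{(1)}u(a_{(2)})$. Let $\pi^i_j\in\cA$,
$i,j\in\{-1,0,1\}$, be the matrix coefficients of the three-dimensional
representation in which the nonzero entries of $K^{-1}$, $E$ and $F$ are
\begin{gather*}
 K^{-1}(\pi^i_i)=q^{2i},\qquad E(\pi^{-1}_0)=-(1+q^2),\qquad E(\pi^0_1)=1,\\
 F(\pi^0_{-1})=-q^{-1},\qquad F(\pi^1_0)=q+q^{-1}.
\end{gather*}

For $0\neq c\in\C\cup\{\infty\}$ choose $s\in\C$ with $s^2=c^{-1}$. Thus
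$c=\infty$ corresponds to $s=0$ and needs no separate treatment. The quantum
sphere $\B=\podl$ is the right coideal subalgebra of $\cA$ generated by
$e_i=\pi^{-1}_i+s\pi^0_i+\pi^1_i$, $i\in\{-1,0,1\}$. With
\[
 A=(1+q^2)^{-1}(s-e_0),\qquad p(t)=1+st-t^2
\]
its defining relations \cite{Po87} are
\begin{equation}\label{Brel}
 e_{-1}e_1=p(A),\qquad e_1e_{-1}=p(q^2A),\qquad
 e_{\pm1}A=q^{\pm2}Ae_{\pm1}.
\end{equation}
The counit satisfies $\vep(e_{\pm1})=1$ and $\vep(A)=0$. Its kernel in $\B$
is denoted by $\B^+$.

The hypothesis of \cite[Thm.~5.1]{HK} is assumed from here on. It is
$0\neq c\in J_2$, where $J_2$ is the complement of
$\{-(q^r+q^{-r})^{-2}\mid r\in\N_0/2\}$ in $\C\cup\{\infty\}$. In terms of
$s$ it reads
\begin{equation}\label{hyp}
 s^2\neq-(q^r+q^{-r})^2\qquad\text{for all }r\in\N_0/2.
\end{equation}

Define
\[
 X=s(1-K^{-1})+\hat q\,(qK^{-1}E+F),\qquad K_c=\C[X]\subset\UslZ.
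\]
In the notation of \cite{HK} one has $X=\hat qX_c$. As
$\Delta X=X\ot1+K^{-1}\ot X$,
\begin{equation}\label{leibniz}
 X\lact(ab)=(X\lact a)b+(K^{-1}\lact a)(X\lact b),\qquad a,b\in\B.
\end{equation}
From $u\lact e_i=\sum_je_j\,u(\pi^j_i)$ one obtains
$K^{-1}\lact e_i=q^{2i}e_i$ and
\begin{equation}\label{action}
 X\lact e_{-1}=(1-q^{-2})(se_{-1}-e_0),\qquad
 X\lact A=(1-q^{-2})(e_{-1}-e_1).
\end{equation}

\section{The Crossed Product $\D=\B\rtimes K_c$}\label{crossed}

Let $\D$ be the algebra generated by $\B$ and $X$ subject to
\begin{equation}\label{Drel}
 Xb-(K^{-1}\lact b)X=X\lact b,\qquad b\in\B.
\end{equation}
By \eqref{action} the cases $b=e_{-1}$ and $b=A$ are
\begin{align}
 Xe_{-1}-q^{-2}e_{-1}X&=(1-q^{-2})s(e_{-1}-1)+(q^2-q^{-2})A,\label{D1}\\
 XA-AX&=(1-q^{-2})(e_{-1}-e_1).\label{D2}
\end{align}
An element of $\D$ and the operator by which it acts on a left module will be
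denoted by the same symbol.

\begin{lemma}\label{invertible}
The element $e_{-1}$ acts invertibly on every finite dimensional
$\B$-module.
\end{lemma}

\begin{proof}
Suppose that $A$ has a nonzero eigenvalue. As $q$ is not a root of unity,
there are $\mu\neq0$ and $n\in\N$ such that $\mu$ and $q^{2n-2}\mu$ are
eigenvalues of $A$ while $q^{-2}\mu$ and $q^{2n}\mu$ are not. By the last
relation in \eqref{Brel}, $e_1$ annihilates the eigenvectors for $\mu$ and
$e_{-1}$ annihilates those for $q^{2n-2}\mu$. The first two relations now show
that the distinct numbers $\mu$ and $q^{2n}\mu$ are the roots of $p$. Hence
$q^{2n}\mu^2=-1$ and $s=(1+q^{2n})\mu$. This gives $s^2=-(q^n+q^{-n})^2$,
contrary to \eqref{hyp}. Thus $A$ is nilpotent, and $e_{-1}e_1=p(A)$ is
invertible.
\end{proof}

The next proposition is the central step.

\begin{proposition}\label{change}
Let $M$ be a finite dimensional vector space. The formulas
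\begin{equation}\label{subst}
 e_{-1}=k,\qquad e_1=k^{-1}p(A),\qquad X=Z+s(1-k^{-1})+k^{-1}A
\end{equation}
define a bijection between $\D$-module structures on $M$ and triples
$(k,A,Z)$ of operators on $M$ such that $k$ is invertible and
\begin{equation}\label{sl2}
 kA=q^{-2}Ak,\qquad kZ=q^2Zk,\qquad ZA-AZ=(1-q^{-2})(k-k^{-1}).
\end{equation}
\end{proposition}

\begin{proof}
For invertible $e_{-1}=k$ the relations \eqref{Brel} are equivalent to
$e_1=k^{-1}p(A)$ and $kA=q^{-2}Ak$. By Lemma~\ref{invertible} this describes
all $\B$-module structures on $M$. Fix one of them and put
$R=s(1-k^{-1})+k^{-1}A$. Then
\begin{align*}
 Rk-q^{-2}kR&=(1-q^{-2})s(k-1)+(q^2-q^{-2})A,\\
 RA-AR&=(1-q^{-2})k^{-1}(A^2-sA)=(1-q^{-2})(k^{-1}-e_1).
\end{align*}
Subtracting these equations from \eqref{D1} and \eqref{D2}, one sees that
$X=Z+R$ satisfies \eqref{D1} and \eqref{D2} if and only if $Z$ satisfies the
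last two relations in \eqref{sl2}.

It remains to show that \eqref{D1} and \eqref{D2} imply \eqref{Drel} on $M$.
Let $\delta(b)$ be the difference of the two sides of \eqref{Drel}, regarded
as an operator on $M$. By \eqref{leibniz} one has
$\delta(ab)=\delta(a)b+(K^{-1}\lact a)\delta(b)$. If
$\delta(e_{-1})=\delta(A)=0$ then
$q^{-2}k\,\delta(e_1)=\delta(e_{-1}e_1)=\delta(p(A))=0$. So $\delta$
vanishes on all generators, and hence on $\B$.
\end{proof}

The relations \eqref{sl2} say precisely that
\[
 K\mapsto k,\qquad E\mapsto q\hat q^{-2}Z,\qquad F\mapsto A
\]
is a representation of $\UslZ$. It should not be confused with the action
$\lact$. Since $k^{-1}$ is a polynomial in $k$, the algebras $\D$ and $\UslZ$
have the same submodules in $M$. By \eqref{subst} they also have the same
homomorphisms between finite dimensional modules.

Every finite dimensional $\UslZ$-module is completely reducible. Up to
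isomorphism there are exactly two simple modules of each dimension $l+1$,
and their highest weights are $\pm q^l$ \cite[2.3, 2.6, 2.9]{Ja96}. The
following model will be used. Set $\Lambda=\{\pm q^{-l}\mid l\in\N_0\}$. For
$\lambda=\pm q^{-l}$ let $M_\lambda\subset\C[t]$ be the space of polynomials
of degree at most $l$, with
\begin{equation}\label{model}
\begin{gathered}
 k\,t^j=\lambda^{-1}q^{-2j}t^j,\qquad Z\,t^j=(1-q^{2j})t^{j-1},\\
 A\,t^j=q^{-2}(\lambda-\lambda^{-1}q^{-2j})t^{j+1}.
\end{gathered}
\end{equation}
Here $Z1=0$, $At^l=0$ and
$(ZA-AZ)t^j=(1-q^{-2})(\lambda^{-1}q^{-2j}-\lambda q^{2j})t^j$, so
\eqref{sl2} holds. The module is generated by the highest weight vector $1$
of weight $\lambda^{-1}$, and is therefore the simple module of that highest
weight. This proves the following.

\begin{cor}\label{semisimple}
The $\D$-modules $M_\lambda$, $\lambda\in\Lambda$, are simple and pairwise
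non-isomorphic. Every finite dimensional $\D$-module is a direct sum of
copies of them.
\end{cor}

\section{Invariant Left Ideals of $\podl$}\label{ideals}

A left ideal $I\subset\B$ is called \textit{invariant} if
$X\lact I\subset I$. By \eqref{leibniz}, left multiplication and the operator
$b\mapsto X\lact b$ make $\B$ a $\D$-module. Its submodules are the invariant
left ideals. If $v$ is an element of a $\D$-module $M$, then \eqref{Drel} and
$X\lact1=0$ give
\begin{equation}\label{hom}
 \B\to M,\ b\mapsto bv\ \text{ is $\D$-linear}
 \quad\Longleftrightarrow\quad Xv=0.
\end{equation}
One therefore has to find the kernel of $X$ on each $M_\lambda$. Define
$J^c\subset\Lambda$ by
\[
 J^c=\{q^{-l}\mid l\in2\N_0\}\cup\{-q^{-l}\mid l\in2r+2\N_0\}
\]
if $c^{-1}=(q^r-q^{-r})^2$ for some $r\in\N_0/2$, and by
$J^c=\{q^{-l}\mid l\in2\N_0\}$ otherwise. The number $r$ is unique if it
exists, and $r=0$ is the case $c=\infty$.

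\begin{lemma}\label{kernel}
If $\lambda\in\Lambda\setminus J^c$ then $X$ is injective on $M_\lambda$. If
$\lambda\in J^c$ then its kernel is spanned by one polynomial $v_\lambda$
with $v_\lambda(0)=1$.
\end{lemma}

\begin{proof}
By \eqref{subst} and \eqref{model},
\[
 Xt^j=(1-q^{2j})t^{j-1}+s(1-\lambda q^{2j})t^j-(1-\lambda^2q^{2j})t^{j+1}.
\]
Equivalently, for all $v\in M_\lambda$,
\begin{equation}\label{qdiff}
 t\,(Xv)(t)=p(t)\,v(t)-p(\lambda t)\,v(q^2t).
\end{equation}
If $Xv=0$ and $t^j$ is the lowest power occurring in $v\neq0$, then
$1-q^{2j}=0$ and so $j=0$. Hence $v\mapsto v(0)$ is injective on the kernel.
It remains to decide when $X$ is singular.

Write $\lambda=\eta q^{-l}$ with $\eta=\pm1$. Let $\zeta$ and $-\zeta^{-1}$
be the roots of $p$, so that $\zeta^2+\zeta^{-2}=s^2+2$. The points
\[
 t_j=\eta q^{l-2j}\zeta,\qquad j=0,\dots,l,
\]
are distinct and nonzero, so the values $v(t_j)$ are coordinates on
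$M_\lambda$. One has $p(\lambda t_0)=0$, and $q^2t_j=t_{j-1}$ for $j\geq1$.
By \eqref{qdiff} the operator $X$ is therefore triangular in these
coordinates, with diagonal entries $p(t_j)/t_j$. Thus $X$ is singular if and
only if some $t_j$ equals $\zeta$ or $-\zeta^{-1}$.

The first alternative occurs exactly when $\eta=1$ and $l$ is even. The
second means that $\zeta^2=-\eta q^{2j-l}$ for some $j$. Replacing $j$ by
$l-j$ inverts the right hand side, so this is equivalent to
\[
 s^2+2=-\eta(q^{2r}+q^{-2r})
 \quad\text{for some $r\in\N_0/2$ with $l\in2r+2\N_0$}.
\]
For $\eta=1$ this is excluded by \eqref{hyp}. For $\eta=-1$ it reads
$c^{-1}=(q^r-q^{-r})^2$.
\end{proof}

For $\lambda\in J^c$ define $\theta_\lambda:\B\to M_\lambda$ by
$\theta_\lambda(b)=bv_\lambda$. This map is $\D$-linear and nonzero, hence
surjective. Note that $M_1=\C$ and $\theta_1=\vep$. For a finite subset
$J\subset J^c$ put
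\[
 \theta_J=(\theta_\lambda)_{\lambda\in J}:\B\to
 \bigoplus_{\lambda\in J}M_\lambda.
\]

\begin{proposition}\label{leftideals}
Each $\theta_J$ is surjective. The map $J\mapsto\ker\theta_J$ is a bijection
from the finite subsets of $J^c$ onto the invariant left ideals of finite
codimension in $\B$.
\end{proposition}

\begin{proof}
The image of $\theta_J$ has every $M_\lambda$, $\lambda\in J$, as a
composition factor. These simple modules are pairwise non-isomorphic, so
$\theta_J$ is onto for reasons of dimension. In particular $J$ can be
recovered from $\B/\ker\theta_J$.

Let $I$ be an invariant left ideal of finite codimension. By
Corollary~\ref{semisimple} the module $\B/I$ is a direct sum of modules
$M_\lambda$. By \eqref{hom} and Lemma~\ref{kernel} each component of the
quotient map is a nonzero multiple of some $\theta_\lambda$ with
$\lambda\in J^c$. Hence $I=\ker\theta_J$, where $J$ is the set of those
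$\lambda$ which occur.
\end{proof}

This result is now restated in terms of functionals. The dual coalgebra
$\B^\circ$ consists of the functionals on $\B$ which vanish on an ideal of
finite codimension. It is a right $K_c$-module by $(fX)(b)=f(X\lact b)$.
Consider the finite dimensional subspaces $V\subset\B^\circ$ with
\begin{equation}\label{stable}
 \Delta V\subset\B^\circ\ot V,\qquad VK_c\subset V.
\end{equation}
The first condition says that the annihilator $V^\perp\subset\B$ is a left
ideal, and the second that $V^\perp$ is invariant. Conversely, a left ideal
$I$ of finite codimension contains the kernel of the representation on
$\B/I$, so $I^\perp\subset\B^\circ$. Thus the spaces $V$ are exactly the
annihilators of the left ideals in Proposition~\ref{leftideals}. For
$\lambda=\pm q^{-l}\in J^c$ set
\[
 V_\lambda=(\ker\theta_\lambda)^\perp
 =\{\xi\circ\theta_\lambda\mid\xi\in M_\lambda^*\}.
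\]
Then $\dim V_\lambda=l+1$ and $V_1=\C\vep$.

\begin{cor}\label{tangent}
The finite dimensional subspaces of $\B^\circ$ satisfying \eqref{stable} are
exactly the direct sums $\bigoplus_{\lambda\in J}V_\lambda$ with
$J\subset J^c$ finite. For $\lambda\in J^c$, the space $V_\lambda$ is the
smallest of them which contains the character $\psi_\lambda$ given by
$\psi_\lambda(e_i)=\lambda^i\vep(e_i)$.
\end{cor}

\begin{proof}
The first claim is the transpose of Proposition~\ref{leftideals}. For
$v\in M_\lambda$, formulas \eqref{subst} and \eqref{model} give $(Av)(0)=0$
and $(e_{\pm1}v)(0)=\lambda^{\pm1}v(0)$. Hence
$\psi_\lambda(b)=(bv_\lambda)(0)$ and $\psi_\lambda\in V_\lambda$. Minimality
follows from the first claim.
\end{proof}

The space called $V_\lambda$ in \cite{HK} also has dimension $l+1$, satisfies
\eqref{stable} and contains $\psi_\lambda$, which is written $\psi^0_\lambda$
there. So the two notations agree.

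\section{Differential Calculus over $\podl$}\label{calculus}

A \textit{FODC} over $\B$ consists of a $\B$-bimodule $\Gamma$ and a
derivation $\dif:\B\to\Gamma$ with $\Gamma=\dif\B\cdot\B$. It is
\textit{covariant} if $\Gamma$ carries a right $\cA$-coaction for which
$\dif$ and both actions of $\B$ are comodule maps. Isomorphisms of calculi
are bimodule isomorphisms which intertwine the differentials. A covariant
FODC is \textit{irreducible} if it has no covariant subbimodules other than
$0$ and $\Gamma$.

The map $\B^+\to\Gamma/\Gamma\B^+$ induced by $\dif$ is surjective with
kernel
\[
 \lid_\Gamma=\{b\in\B^+\mid\dif b\in\Gamma\B^+\}.
\]
The \textit{dimension} of $\Gamma$ is
$\dim_\C\Gamma/\Gamma\B^+=\dim_\C\B^+/\lid_\Gamma$. If it is finite, let
$T^\vep_\Gamma$ be the space of functionals on $\B$ which vanish on
$\lid_\Gamma$. Those which also vanish at $1$ form the \textit{quantum
tangent space} of $\Gamma$.

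Three facts about quantum homogeneous spaces are needed. First, for $c\in J_2$
one has $\B=\{a\in\cA\mid X(a_{(1)})a_{(2)}=0\}$, the left coideal subalgebra
$K_c$ acts semisimply on all finite dimensional $\cA$-comodules, and $\cA$ is
faithfully flat as a left and as a right $\B$-module
\cite[Rem.~4.5, Thm.~5.2]{MS99}. These are the hypotheses of the other two
facts.

Second, let $Q$ be a right $\B$-module and right $\cA$-comodule whose action
map is a comodule map. By Takeuchi's theorem \cite[Thm.~1]{Ta79} the functor
$Q\mapsto Q/Q\B^+$ is an equivalence onto the category of
$\cA/\cA\B^+$-comodules. In particular
\begin{equation}\label{nakayama}
 Q=Q\B^+\quad\Longrightarrow\quad Q=0.
\end{equation}

The third fact is the general correspondence between calculi and tangent
spaces. It is \cite[Cor.~5]{HKqhs}, stated for right covariant calculi as in
\cite[Cor.~1.2]{HKgr}.

\begin{proposition}\label{corresp}
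The map $\Gamma\mapsto T^\vep_\Gamma$ is a bijection from the isomorphism
classes of finite dimensional covariant FODC over $\B$ onto the finite
dimensional subspaces of $\B^\circ$ which contain $\vep$ and satisfy
\eqref{stable}.
\end{proposition}

The classification of Heckenberger and Kolb now follows.

\begin{theorem}\label{main}
Let $0\neq c\in J_2$.
\begin{enumerate}
\item For each $\lambda\in J^c$ there is, up to isomorphism, exactly one
 covariant FODC $\Gamma_\lambda$ over $\podl$ with
 $T^\vep_{\Gamma_\lambda}=V_\lambda+\C\vep$, and it is irreducible. One has
 $\Gamma_1=0$, and $\dim\Gamma_\lambda=l+1$ for $\lambda=\pm q^{-l}\neq1$.
\item For each finite subset $J\subset J^c\setminus\{1\}$ the bimodule
 \[
  \Gamma_J=\bigoplus_{\lambda\in J}\Gamma_\lambda
 \]
 with the componentwise differential is a covariant FODC. Every finite
 dimensional covariant FODC over $\podl$ is isomorphic to $\Gamma_J$ for
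 exactly one such $J$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{corresp} and Corollary~\ref{tangent}, the finite
dimensional covariant FODC correspond bijectively to the spaces
\begin{equation}\label{list}
 \C\vep\oplus\bigoplus_{\lambda\in J}V_\lambda,
 \qquad J\subset J^c\setminus\{1\}\text{ finite}.
\end{equation}
This gives the existence, uniqueness and dimension of $\Gamma_\lambda$. If
$N\subset\Gamma_\lambda$ is a covariant subbimodule, then $\Gamma_\lambda/N$
is a covariant FODC whose space \eqref{list} is contained in
$V_\lambda+\C\vep$. Hence it is isomorphic to $0$ or to $\Gamma_\lambda$. In
the second case $N=0$, because the quotient map is the only bimodule map
$\Gamma_\lambda\to\Gamma_\lambda/N$ which intertwines the differentials.
This proves (1).

For (2) it suffices to show that $\Gamma_J$ is a FODC corresponding to
\eqref{list}. Since $\lid_{\Gamma_\lambda}=\B^+\cap\ker\theta_\lambda$, the
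maps $\theta_\lambda$ induce an embedding
\[
 \Gamma_J/\Gamma_J\B^+\cong
 \bigoplus_{\lambda\in J}\B^+/\lid_{\Gamma_\lambda}
 \hookrightarrow\bigoplus_{\lambda\in J}M_\lambda
\]
which sends the class of $\dif b$ to $\theta_J(b)$ for $b\in\B^+$.
Proposition~\ref{leftideals}, applied to $J\cup\{1\}$, shows that $\theta_J$
maps $\B^+=\ker\theta_1$ onto $\bigoplus_{\lambda\in J}M_\lambda$. Therefore
$\Gamma_J=\dif\B+\Gamma_J\B^+$. Now \eqref{nakayama} for
$Q=\Gamma_J/(\dif\B\cdot\B)$ gives $\Gamma_J=\dif\B\cdot\B$, so $\Gamma_J$ is
a covariant FODC. The same embedding shows that
$\lid_{\Gamma_J}=\ker\theta_{J\cup\{1\}}$, and the annihilator of this left
ideal is \eqref{list}.
\end{proof}

\begin{remark}
The argument shows where the standard sphere $c=0$ differs. There the
polynomial $p$ in \eqref{Brel} is replaced by $t-t^2$, which has no constant
term. Nilpotency of $A$ then no longer makes $e_{-1}$ invertible, and the
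substitution \eqref{subst} is not available. The calculi in that case are
discussed in the closing remark of \cite{HK}.
\end{remark}

\end{document}
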